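\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Diophantine tuples with few prime factors]{UNIFORM BOUNDS FOR DIOPHANTINE TUPLES WITH FEW PRIME FACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $D(n)$-tuple has $O(k\log^2 2k)$ elements with at most $k$ prime factors, with an explicit constant that does not depend on $n$. We bound in the same uniform way the number of large prime factors of its elements. We also show that $\Z$ is the only ring of integers of a number field without a $D(4)$-quintuple.
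\end{abstract}

\maketitle

\section{Introduction}

\begin{df}
Let $R$ be a subring of a number field and let $n\in R$ be nonzero. A $D(n)$-tuple in $R$ is a finite set $A$ of nonzero elements of $R$ such that $ab+n$ is a square in $R$, possibly zero, for all distinct $a,b\in A$.
\end{df}

The central problem about these sets is to bound their size. For tuples of positive integers the answer is known for a few values of $n$. He, Togb\'e and Ziegler \cite{htz} excluded $D(1)$-quintuples, and Bliznac Trebje\v{s}anin and Filipin \cite{btf} excluded $D(4)$-quintuples. In a recent preprint, Dujella, Kazalicki and Slijep\v{c}evi\'c \cite{dks} prove that all $D(1)$-quadruples are regular.

It is expected that a single constant bounds the size of $D(n)$-tuples for all $n$. After clearing denominators, this would also bound the rational tuples considered by Diophantus. For positive integers Dujella \cite{duj} proved the bound $O(\log|n|)$, which Yip \cite{yip} sharpened to $(2+o(1))\log|n|$. Absolute bounds have been obtained by restricting the factorization of $n$. Dujella and Luca \cite{dl} gave one for $n=\pm p$ with $p$ prime, and Dujella \cite{dujpp} gave one for $n=\pm p^r$ and tuples coprime to $p$.

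By the work of Caporaso, Harris and Mazur \cite{chm}, the Bombieri--Lang conjecture implies a bound for all $n$, but gives no value for it. That conjecture is the subject of the recent preprint \cite{oai}, which we have not examined and do not use.

In this paper we put no condition on $n$ and look instead at the factorization of the elements. Our main result is unconditional and explicit.

\begin{theorem}\label{main}
Let $n$ be a nonzero rational number, let $A$ be a $D(n)$-tuple in $\Q$, and let $k\geq 0$ be an integer. There are at most
$$6\cdot 10^4\,(k+1)\bigl(7+\log(k+1)\bigr)^2$$
elements $a\in A$ for which the numerator of $a^2/n$ has at most $k$ distinct prime factors.
\end{theorem}

If $n$ and $a$ are integers, this numerator divides $a^2$. So for each $k$ the expected uniform bound holds for tuples of integers with at most $k$ prime factors each, and these primes may change from one element to the next. For example, no $D(n)$-tuple in $\Z$ contains $10^7$ prime powers. For $n=1$ the theorem bounds a rational tuple in terms of its numerators, whatever its denominators are.

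One large prime factor has a similar effect, and differences of elements can be treated as well.

\begin{theorem}\label{smooth}
Let $n$ be a nonzero integer, let $A$ be a $D(n)$-tuple in $\Z$, let $c\in A\cup\{0\}$ and let $0<\eps\leq 1$. There are at most
$$5\cdot 10^5\,\eps^{-2}\bigl(7+\log(1/\eps)\bigr)^2$$
pairs $(a,p)$, with $a\in A\setminus\{c\}$ and $p$ an odd prime, such that
$$p\mid a-c,\qquad p\nmid c^2+n,\qquad p\geq\max\{|a|,|c|,|n|\}^{\eps}.$$
\end{theorem}

Both theorems follow from Theorem \ref{count}, which holds with the same constant in every number field. To prove it we use $\kappa$ elements $b_j$ of a $D(1)$-tuple to define the curve $y_j^2=1+b_jx$, $1\leq j\leq\kappa$. Every other element $a$ gives up to $2^\kappa$ rational points on this curve. For a prime at which $a$ is small we select the point that is close to $(0,1,\dots,1)$ at this prime. All the selected points, for all elements and all primes, then go into one determinant. The canonical degree of the curve is only about $\kappa/2$ times the degree of $x$. Because of this, $2^\kappa$ conditions can be imposed at a cost of $O(\kappa)$ times a height for each point.

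The resulting inequality is of the type of Mumford's gap principle \cite{mum}. The use of local proximity to strengthen such a principle is familiar from work on integral points, see Helfgott and Venkatesh \cite{hv}. For a single element the argument is a form of Runge's method, as in Bombieri \cite{bom}, and the determinant is estimated in the manner of Bombieri and Pila \cite{bp}. The signs of the square roots modulo a prime were already used in \cite{dl}.

The last section shows that the sharp bound of \cite{btf}, unlike Theorem \ref{count}, does not carry over to any other number field. Gibbs \cite{gibbs} found $D(1)$-quintuples in some real quadratic rings by a computer search, and Ad\v{z}aga \cite{adz} bounded $D(1)$-tuples in imaginary quadratic rings. For $n=4$ the existence question has a complete answer.

\begin{theorem}\label{rings}
The ring of integers of a number field $K$ contains a $D(4)$-quintuple if and only if $K\neq\Q$. If also $K\neq\Q(\sqrt{-3})$, it contains infinitely many.
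\end{theorem}

We do not prove a uniform bound for all $D(n)$-tuples, since tuples whose elements split into many small primes escape our method. Nor do we settle the conjecture that every $D(4)$-quadruple of positive integers is regular.

\section{Known results about heights and curves}

Let $K$ be a number field. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\Q$, and put $d_v=[K_v:\Q_v]/[K:\Q]$. The product formula says that $\sum_v d_v\log|x|_v=0$ for $x\in K^\times$. With $\log^+t=\max\{0,\log t\}$, the height of $x$ is
$$h(x)=\sum_v d_v\log^+|x|_v=\sum_v d_v\log^+\frac{1}{|x|_v}.$$
We put
$$(\gamma_v,\rho_v)=\begin{cases}(2,\,1/2)&\text{if $v$ is archimedean},\\ (1,\,|4|_v)&\text{if $v$ is finite}.\end{cases}$$
Then $\rho_v\leq 1$ and
\begin{equation}\label{constants}
\sum_v d_v\log\gamma_v=\log 2,\qquad \sum_v d_v\log\frac{1}{\rho_v}=\log 8.
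\end{equation}
We measure how small $x\in K^\times$ is at $v$ by
$$\lambda_v(x)=d_v\log^+\frac{\rho_v}{|x|_v}.$$

\begin{lemma}\label{mass}
For $x\in K^\times$ we have $h(x)-\log 8\leq\sum_v\lambda_v(x)\leq h(x)$.
\end{lemma}
\begin{proof}
For $0<\rho\leq 1$ we have $\log^+t+\log\rho\leq\log^+(\rho t)\leq\log^+t$. Apply this at each place and use (\ref{constants}).
\end{proof}

The next lemma is a standard consequence of the Riemann--Roch theorem, see \cite[Chapter 1]{sti}.

\begin{lemma}\label{rr}
Let $C$ be a smooth, projective and geometrically irreducible curve of genus $g$ over $K$. If $D$ is a divisor with $\deg D>2g-2$, then its Riemann--Roch space $\mathcal{L}(D)$ has dimension $\deg D+1-g$.
\end{lemma}

We will also use that $4^i\binom{1/2}{i}$ is an integer for every $i\geq 0$.

\section{A determinant inequality}

In this section $\kappa\geq 4$ is an even integer and $b_1,\dots,b_\kappa$ are distinct elements of $K^\times$. Let $C$ be the smooth projective curve with the function field $K(x,y_1,\dots,y_\kappa)$, where
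\begin{equation}\label{curve}
y_j^2=1+b_jx,\qquad 1\leq j\leq\kappa.
\end{equation}
The polynomials $1+b_jx$ are independent modulo squares in $\overline{K}(x)$. Hence $C$ is geometrically irreducible, and it is a Galois cover of the $x$-line with the group $(\Z/2\Z)^\kappa$. The cover is ramified, with index $2$, exactly over $\infty$ and the points $-1/b_j$. By the Riemann--Hurwitz formula its genus satisfies
\begin{equation}\label{genus}
2g-2=2^{\kappa-1}(\kappa-3).
\end{equation}

By a \emph{point} we will mean a solution of (\ref{curve}) in $K$ with all $y_j\neq 0$. It defines a $K$-rational point of $C$ at which the cover is unramified. In particular $x$ is a local parameter at the point $O=(0,1,\dots,1)$. For a function $f$ regular at $O$, we write $\sum_{i\geq 0}c_i(f)x^i$ for its expansion there. Let $\mathcal{F}$ be the set of monomials
$$x^l\prod_{j\in S}y_j,\qquad l\geq 0,\quad S\subseteq\{1,\dots,\kappa\},\quad 2l+|S|\leq\kappa.$$

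\begin{lemma}\label{rank}
Let $P_1,\dots,P_M$ be distinct points other than $O$, and let $L\geq 0$ be an integer with $L+M\leq 2^\kappa$. Then the vectors
$$\bigl(c_0(f),\dots,c_{L-1}(f),f(P_1),\dots,f(P_M)\bigr),\qquad f\in\mathcal{F},$$
span $K^{L+M}$.
\end{lemma}
\begin{proof}
Let $D$ be the divisor of poles of $x^{\kappa/2}$, so that $\deg D=2^{\kappa-1}\kappa$. The space $\mathcal{L}(D)$ is stable under the Galois group. It is therefore spanned by functions $u\prod_{j\in S}y_j$ with $u\in K(x)$. Such a function lies in $\mathcal{L}(D)$ exactly when $u^2\prod_{j\in S}(1+b_jx)$ is a polynomial of degree at most $\kappa$. As the product is squarefree, this means that $u$ is a polynomial with $2\deg u+|S|\leq\kappa$. So $\mathcal{F}$ spans $\mathcal{L}(D)$.

The kernel of the map $\mathcal{L}(D)\to K^{L+M}$ given by the displayed vector is $\mathcal{L}(D-Z)$, where $Z=LO+P_1+\dots+P_M$. By (\ref{genus}),
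$$\deg(D-Z)\geq 2^{\kappa-1}(\kappa-2)>2g-2.$$
Lemma \ref{rr} shows that the kernel has codimension $L+M$.
\end{proof}

For every place $v$ put
$$B_v=\prod_{j=1}^{\kappa}\max\{1,|b_j|_v\},\qquad r_v=\frac{\rho_v}{B_v}.$$

\begin{lemma}\label{entries}
Let $f\in\mathcal{F}$ and let $v$ be a place. For every $i\geq 0$ and every point $P$ we have
\begin{align}
|c_i(f)|_v&\leq\gamma_v^{\kappa/2}(\gamma_vr_v)^{-i},\label{coef}\\
|f(P)|_v&\leq\gamma_v^{\kappa/2}B_v^{1/2}\max\{1,|x(P)|_v\}^{\kappa/2}.\label{value}
\end{align}
\end{lemma}
\begin{proof}
The expansion of $y_j$ at $O$ is $\sum_i\binom{1/2}{i}b_j^ix^i$. If $v$ is finite, its $i$-th coefficient has absolute value at most $r_v^{-i}$. The same is true of the series $x$, because $r_v\leq 1$, and this property is preserved under products.

If $v$ is archimedean, the expansion of $f$ converges for $|x|_v<1/B_v$, and there its absolute value is at most $2^{\kappa/2}$. Since $1/B_v=\gamma_vr_v$, Cauchy's inequality gives (\ref{coef}).

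Finally, (\ref{value}) follows from $2l+|S|\leq\kappa$ and
$$|y_j(P)|_v^2\leq\gamma_v\max\{1,|b_j|_v\}\max\{1,|x(P)|_v\}.$$
\end{proof}

\begin{df}
Let $\delta>0$, let $a\in K^\times$ and let $v$ be a place. We call the pair $(a,v)$ $\delta$-close if all the numbers $1+ab_j$ are squares in $K$ and
$$d_v\log\frac{r_v}{|a|_v}\geq\delta.$$
\end{df}

For such a pair we have $|ab_j|_v<\rho_v$. Hence $1+ab_j\neq 0$, and the series $\sum_i\binom{1/2}{i}(ab_j)^i$ converges in $K_v$ to a square root of $1+ab_j$. Both square roots lie in $K$. So these $\kappa$ sums are the coordinates $y_j$ of a point $P(a,v)$ with $x=a$, and in $K_v$ we have
\begin{equation}\label{expansion}
f(P(a,v))=\sum_{i\geq 0}c_i(f)a^i,\qquad f\in\mathcal{F}.
\end{equation}
For a fixed $a$, the point $P(a,v)$ will in general depend on $v$.

\begin{proposition}\label{det}
Let $\eta\leq H$ be real numbers with $h(b_j)+1\leq\eta$ for all $j$. Suppose that we are given $N\geq 1$ distinct $\delta$-close pairs $(a,v)$, all with $h(a)+1\leq H$. Let $N_v$ be the number of them that have the place $v$. Then for every integer $L\geq 0$ with $L+N\leq 2^\kappa$ we have
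$$\delta\left(LN+\sum_v\binom{N_v}{2}\right)\leq\kappa\,(\eta L^2+HN).$$
\end{proposition}
\begin{proof}
Let $P_1,\dots,P_M$ be the distinct points among the $P(a,v)$, and put $T=L+M$. Then $M\leq N$ and $T\leq 2^\kappa$. By Lemma \ref{rank} there are $f_1,\dots,f_T\in\mathcal{F}$ such that the matrix with the rows
$$\mathbf{c}_0,\dots,\mathbf{c}_{L-1},\ \mathbf{f}(P_1),\dots,\mathbf{f}(P_M)$$
has determinant $\Delta\in K^\times$. Here $\mathbf{c}_i=(c_i(f_1),\dots,c_i(f_T))$ and $\mathbf{f}=(f_1,\dots,f_T)$.

Fix a place $v$, and let $(a_\nu,v)$, $1\leq\nu\leq N_v$, be the given pairs with this place. The $a_\nu$ are distinct, so the points $P(a_\nu,v)$ occupy distinct rows. By (\ref{expansion}) these rows are $\sum_i a_\nu^i\mathbf{c}_i$. Expanding in all of them, we write $\Delta$ as a convergent sum of determinants in which they are replaced by $a_\nu^{i_\nu}\mathbf{c}_{i_\nu}$. A term vanishes unless the indices $i_\nu$ are distinct and at least $L$. In each remaining term
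$$\sum_\nu i_\nu\geq E_v:=LN_v+\binom{N_v}{2}.$$

Put $t=e^{-\delta/d_v}<1$, so that $|a_\nu|_v\leq tr_v$. By (\ref{coef}) the entries of the row $a_\nu^{i_\nu}\mathbf{c}_{i_\nu}$ are bounded by $\gamma_v^{\kappa/2}(t/\gamma_v)^{i_\nu}$, and those of $\mathbf{c}_i$ by $\gamma_v^{\kappa/2}r_v^{-i}$. For the other rows we use (\ref{value}). If $v$ is finite, the ultrametric inequality applies. If $v$ is archimedean, Hadamard's inequality contributes the factor $T^{T/2}\leq 2^{\kappa T/2}$, and the sum of $2^{-\sum i_\nu}$ over all the indices is at most $2^M$. In both cases
$$|\Delta|_v\leq t^{E_v}\,\gamma_v^{\kappa T+M}\,r_v^{-L(L-1)/2}\prod_{i=1}^M\left(B_v^{1/2}\max\{1,|x(P_i)|_v\}^{\kappa/2}\right).$$
This also holds when $N_v=0$.

We have $\sum_vd_v\log B_v=\sum_jh(b_j)\leq\kappa(\eta-1)$. By (\ref{constants}) and $\log 8<\kappa$, it follows that $\sum_vd_v\log(1/r_v)\leq\kappa\eta$. The product formula for $\Delta$ now gives
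$$\delta\sum_vE_v\leq\kappa L\log 2+\binom{L}{2}\kappa\eta+M\left((\kappa+1)\log 2+\frac{\kappa(\eta-1)}{2}+\frac{\kappa(H-1)}{2}\right).$$
Since $\eta\geq 1$, the first two terms on the right add up to at most $\kappa\eta L(L+1)/2\leq\kappa\eta L^2$. Since $(\kappa+1)\log 2\leq\kappa$ and $\eta\leq H$, the last term is at most $\kappa HM\leq\kappa HN$.
\end{proof}

\section{Gap principle for tuples in number fields}

Let $A$ be a $D(1)$-tuple in $K$. For $0<\eps\leq 1$, let $\mathcal{N}(\eps)$ be the number of pairs $(a,v)$, with $a\in A$ and $v$ a place of $K$, such that
\begin{equation}\label{large}
\lambda_v(a)\geq\eps\,(h(a)+1).
\end{equation}

\begin{theorem}\label{count}
For every number field $K$, every $D(1)$-tuple in $K$ and every $0<\eps\leq 1$ we have
$$\mathcal{N}(\eps)\leq 1600\,\eps^{-2}\bigl(4+\log(1/\eps)\bigr)^2.$$
\end{theorem}

We first choose $\kappa$. Put $w=\lceil\frac54\log_2(1/\eps)\rceil$ and $\kappa=2(w+7)$. We have $2^{4w/5}\geq 1/\eps$ and $128\cdot 2^{w/5}\geq 128+17w\geq 7\kappa$, so $2^{\kappa/2}\geq 7\kappa/\eps$. Thus
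\begin{equation}\label{kappa}
2^\kappa\geq\frac{49\kappa^2}{\eps^2},\qquad \kappa\leq 4\bigl(4+\log(1/\eps)\bigr).
\end{equation}
We will apply Proposition \ref{det} twice. The first application, with $L=0$, limits the number of elements that are small at the same place.

\begin{lemma}\label{oneplace}
Let $v$ be a place and let $H\geq 1$. At most $6\kappa/\eps$ elements $a\in A$ satisfy $h(a)+1\leq H$ and $\lambda_v(a)\geq\eps H/2$.
\end{lemma}
\begin{proof}
Assume that there are more, and put $N=\lfloor 4\kappa/\eps\rfloor+2$. Then $\kappa+N\leq 6\kappa/\eps\leq 2^\kappa$. Take $\kappa$ of these elements as $b_1,\dots,b_\kappa$. They satisfy $|b_j|_v<1$, so $B_v=1$ and $r_v=\rho_v$. Any $N$ of the others give $\delta$-close pairs $(a,v)$ with $\delta=\eps H/2$. Proposition \ref{det} with $\eta=H$ and $L=0$ yields
$$\frac{\eps H}{2}\binom{N}{2}\leq\kappa HN.$$
Hence $N-1\leq 4\kappa/\eps$, which contradicts the choice of $N$.
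\end{proof}

In the second application the places vary, and the gain comes from the term $LN$.

\begin{proof}[Proof of Theorem \ref{count}]
By Lemma \ref{mass}, each element of $A$ occurs in at most $1/\eps$ of the pairs (\ref{large}). So we may assume that $|A|>\kappa$. Let $b_1,\dots,b_\kappa$ be $\kappa$ elements of $A$ of the smallest heights, and put $\eta=1+\max_jh(b_j)$. Every other element $a$ satisfies
\begin{equation}\label{range}
2^{m-1}\eta\leq h(a)+1<2^m\eta
\end{equation}
for some integer $m\geq 1$. Fix $m$, put $H=2^m\eta$, and consider the pairs (\ref{large}) in which $a$ is one of these other elements and satisfies (\ref{range}). They have $\lambda_v(a)\geq\eps H/2$. We count them in two cases.

\textbf{Case I:} $d_v\log B_v>\eps H/4$.\\
Since $\sum_vd_v\log B_v\leq\kappa\eta$, there are at most $4\kappa\eps^{-1}2^{-m}$ such places. By Lemma \ref{oneplace} they account for at most $24\kappa^2\eps^{-2}2^{-m}$ pairs.

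\textbf{Case II:} $d_v\log B_v\leq\eps H/4$.\\
Here $d_v\log(r_v/|a|_v)=\lambda_v(a)-d_v\log B_v$, so the pair is $\delta$-close with $\delta=\eps H/4$. Assume that there are more than $72\kappa^2\eps^{-2}2^{-m}$ such pairs, and select
$$N=\lfloor 72\kappa^2\eps^{-2}2^{-m}\rfloor+1$$
of them. Put $L=\lceil 8\kappa/\eps\rceil\leq 9\kappa/\eps$. By (\ref{kappa}) we have $L+N\leq 46\kappa^2\eps^{-2}\leq 2^\kappa$. Proposition \ref{det} gives
$$\delta LN\leq\kappa\eta L^2+\kappa HN.$$
The choice of $L$ ensures that $\kappa H\leq\delta L/2$. Therefore
$$N\leq\frac{2\kappa\eta L}{\delta}=\frac{8\kappa L}{2^m\eps}\leq 72\kappa^2\eps^{-2}2^{-m},$$
a contradiction.

So the range (\ref{range}) contributes at most $96\kappa^2\eps^{-2}2^{-m}$ pairs. We sum over $m\geq 1$ and add the pairs that contain one of $b_1,\dots,b_\kappa$. This gives
$$\mathcal{N}(\eps)\leq 96\kappa^2\eps^{-2}+\kappa\eps^{-1}\leq 100\kappa^2\eps^{-2},$$
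and the theorem follows from (\ref{kappa}).
\end{proof}

\section{Prime factors in $D(n)$-tuples}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that every element of $A$ has the stated property. Put $K=\Q(\sqrt n)$ and $x_a=a/\sqrt n$. Since $x_ax_b+1=(ab+n)/n$, the numbers $x_a$ form a $D(1)$-tuple in $K$. If $\lambda_v(x_a)>0$, then $|x_a|_v<1$. So $v$ is archimedean or lies above a prime factor of the numerator of $a^2/n$. For each $a$ there are at most $s=2(k+1)$ such places.

Let $A_1$ be the set of $a\in A$ with $h(x_a)\geq 1+2\log 8$. For $a\in A_1$, Lemma \ref{mass} shows that the numbers
$$w_v(a)=\frac{\lambda_v(x_a)}{h(x_a)+1}$$
lie in $[0,1]$ and have sum at least $1/2$. At most $s$ of them are nonzero, so
$$\sum_v\max\left\{0,\,w_v(a)-\frac{1}{4s}\right\}\geq\frac14.$$
The term with index $v$ is the measure of the set of $\eps\in[1/(4s),1]$ with $w_v(a)\geq\eps$. Summing over $A_1$ and using Theorem \ref{count}, we get
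$$\frac{|A_1|}{4}\leq\int_{1/(4s)}^1\mathcal{N}(\eps)\,d\eps\leq 1600\cdot 4s\,(4+\log 4s)^2.$$
Since $4+\log 8<7$, this gives
\begin{equation}\label{A1}
|A_1|\leq 51200\,(k+1)\bigl(7+\log(k+1)\bigr)^2.
\end{equation}

Now let $a\in A\setminus A_1$. We have $h(a^2/n)=2h(x_a)$, so the numerator and the denominator of $|a^2/n|$ are less than $X=8^4e^2<30300$. Write them as $n_1u_1^2$ and $n_2u_2^2$, with positive integers $u_1,u_2$ and squarefree $n_1,n_2$. Then $n_1n_2$ is the positive squarefree integer $n_0$ in the square class of $|n|$. There are at most $2\sqrt{n_0}$ factorizations $n_0=n_1n_2$, and each allows at most $X/\sqrt{n_0}$ pairs $(u_1,u_2)$. These data determine $a$ up to sign. Hence $|A\setminus A_1|\leq 4X<8800\cdot 7^2$. Together with (\ref{A1}) this proves the theorem.
\end{proof}

For Theorem \ref{smooth} we use a fractional linear map which moves $c$ to $0$.

\begin{proof}[Proof of Theorem \ref{smooth}]
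If $c^2+n=0$, there are no such pairs. Otherwise put $K=\Q(\sqrt n,\sqrt{c^2+n})$. For $a\in A\setminus\{c\}$ with $ac+n\neq 0$ define
$$x_a=\frac{\sqrt n\,(a-c)}{ac+n}.$$
These numbers are nonzero, and they are distinct because $c^2+n\neq 0$. Each $ac+n$ is a square in $K$, also when $c=0$. The identity
$$x_ax_b+1=\frac{(c^2+n)(ab+n)}{(ac+n)(bc+n)}$$
shows that the $x_a$ form a $D(1)$-tuple in $K$.

Let $(a,p)$ be one of the pairs to be counted, and choose a place $v$ above $p$. We have $ac+n\equiv c^2+n\not\equiv 0\pmod p$. So $x_a$ is defined and $|x_a|_v\leq 1/p$. Since $\rho_v=1$ and $d_v\geq 1/4$, it follows that $\lambda_v(x_a)\geq\frac14\log p$.

Put $Y=\max\{|a|,|c|,|n|\}$. The number $x_a$ is a quotient of two algebraic integers whose conjugates have absolute values at most $2Y^2$. Using $p\geq Y^\eps$ and $p\geq 3$, we obtain
$$h(x_a)+1\leq 1+\log 2+2\log Y\leq\frac{4}{\eps}\log p.$$
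Thus $(x_a,v)$ is counted by $\mathcal{N}(\eps/16)$, and different pairs $(a,p)$ give different pairs $(x_a,v)$. Theorem \ref{count} completes the proof, because $1600\cdot 16^2<5\cdot 10^5$ and $4+\log 16<7$.
\end{proof}

\section{$D(4)$-quintuples in number rings}

We will adjoin both regular extensions to a triple, a device which also occurs in the examples of Gibbs \cite{gibbs}. The two extensions always form a $D(4)$-pair when the triple contains two elements with product $-3$. A related constant, $\sqrt{-3}/2$, appears in the irregular polynomial $D(1)$-quadruple of Dujella and Jurasi\'c \cite{dj}. We write $\OK$ for the ring of integers of $K$.

\begin{lemma}\label{five}
Let $a,b,c\in\OK$ and $s,t\in K$ satisfy
$$ab=-3,\qquad ac+4=s^2,\qquad bc+4=t^2,$$
and put $d_\pm=a+b+\frac12(-c\pm st)$. If $a,b,c,d_+,d_-$ are distinct and nonzero, they form a $D(4)$-quintuple in $\OK$.
\end{lemma}
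\begin{proof}
We have $s^2t^2=-3c^2+4c(a+b)+16$. Hence $d_+$ and $d_-$ are the roots of
\begin{equation}\label{quadratic}
Z^2-(2a+2b-c)Z+(c-a-b)^2-4,
\end{equation}
and so they lie in $\OK$. We have $ab+4=1$ and $d_+d_-+4=(c-a-b)^2$. Expanding the squares gives the remaining identities
$$ad_\pm+4=\left(\frac{at\pm s}{2}\right)^2,\quad bd_\pm+4=\left(\frac{bs\pm t}{2}\right)^2,\quad cd_\pm+4=\left(\frac{c\pm st}{2}\right)^2.$$
An element of $\OK$ which is a square in $K$ is a square in $\OK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}]
By Dirichlet's unit theorem, the following cases cover all number fields.

\textbf{Case I:} $K=\Q$.\\
By \cite[Theorem 1]{btf} there is no $D(4)$-quintuple of positive integers, and hence none of negative integers. If a tuple has elements of both signs, all its elements lie in $[-4,4]$. The only $D(4)$-pair in $\{1,2,3,4\}$ is $\{3,4\}$, so such a tuple has at most two elements of each sign.

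\textbf{Case II:} $K=\Q(\sqrt{-3})$.\\
Lemma \ref{five} with $a=1$, $b=-3$, $c=-7$, $s=\sqrt{-3}$ and $t=5$ gives the quintuple
$$\left\{1,\,-3,\,-7,\,\frac{3+5\sqrt{-3}}{2},\,\frac{3-5\sqrt{-3}}{2}\right\}.$$

\textbf{Case III:} $K=\Q(\sqrt{-D})$, where $D\neq 3$ is positive and squarefree.\\
Since $3D$ is not a square, the equation $X^2-3DY^2=1$ has infinitely many solutions in positive integers. Take $a=1$, $b=-3$, $c=-16DY^2-4$, $s=4Y\sqrt{-D}$ and $t=4X$. We obtain the quintuples
$$\left\{1,\,-3,\,-16DY^2-4,\,8DY^2+8XY\sqrt{-D},\,8DY^2-8XY\sqrt{-D}\right\}.$$
In $\Z[i]$ the first of them is $\{1,-3,-20,8+16i,8-16i\}$.

\textbf{Case IV:} $\OK$ has a unit of infinite order.\\
There are then infinitely many such units. We choose one, $\xi$, for which the five numbers
\begin{equation}\label{limits}
(\xi^2+3)^2,\quad 0,\quad 16\xi^2,\quad(\xi^2+2\xi-3)^2,\quad(\xi^2-2\xi-3)^2
\end{equation}
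are distinct. In particular $\mu=\xi^2+3$ is nonzero. For a parameter $\tau$ put
$$a=\xi+\mu\tau,\qquad b=-\frac3a,\qquad c=\frac{16\xi\tau(1+\xi\tau)}{a}.$$
The three equations of Lemma \ref{five} hold identically with
$$s=2(1+2\xi\tau),\qquad t=\frac{2(\xi+(\xi^2-3)\tau)}{a}.$$
At $\tau=\infty$, the quotients of $a,b,c,d_+,d_-$ by $a$ take the values (\ref{limits}) divided by $\mu^2$. So $a,b,c,d_+,d_-$ are distinct nonzero rational functions of $\tau$. Their values are distinct and nonzero for all but finitely many $\tau$.

The ring $\OK/\mu\OK$ is finite, so $\xi^j\equiv\xi\pmod\mu$ for infinitely many positive integers $j$. For each of them $\tau=(\xi^j-\xi)/\mu$ lies in $\OK$, and $a=\xi^j$ is a unit. Hence $b,c\in\OK$. Lemma \ref{five} now gives a quintuple containing $\xi^j$ for infinitely many $j$, and so there are infinitely many quintuples.
\end{proof}

\begin{rem}
The argument of Case IV also works in $\Z[1/2]$. After dividing every element by $2$, it gives infinitely many rational $D(1)$-quintuples whose denominators are powers of $2$.
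\end{rem}

\end{document}
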